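# Duality for higher limit theories in constructive presheaf models of homotopy type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coquand, Höfer and Sattler built constructive presheaf models of homotopy type theory and proved Blechschmidt's duality axiom in them for single-sorted algebraic theories with models in h-sets. We extend this to all higher limit theories, which allow dependent sorts, partial operations, untruncated types and infinitely many coherences. We also remove their projectivity hypothesis and strengthen their conclusions. In particular, we obtain constructive models with duality for the generic type and the generic animated ring. Finally, we prove classically their conjecture that these models present higher sheaves, for all sites whose objects and morphisms are types of the base model.

## 1. Introduction

Let $G$ be the generic model of a theory. For a $G$-algebra $A$, let $\operatorname{Spec}A$ be the type of $G$-algebra maps $A\to G$. The *duality axiom* says that evaluation $A\to G^{\operatorname{Spec}A}$ is an equivalence whenever $A$ is suitably presented.

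### Previous results

In ordinary toposes, Blechschmidt [Ble] proved duality for Horn theories, following work of Kock and Blass. Myers [Mye] gave a forcing-free account in terms of finite-limit theories. Sterling and Ye [SY] recently generalised duality to a definability principle for coherent theories. These works do not construct models of univalent type theory.

For homotopy type theory (HoTT), the best result I know is that of Coquand, Höfer and Sattler [CHS]. From a constructive base model $\mathbf B$ and a category $\mathcal A$ they build a presheaf model, written here $\mathbf B^{\mathcal A}$. They prove duality, projectivity of $\operatorname{Spec}A$, and $\mathbb N\simeq\mathbb N^{\operatorname{Spec}A}$ [CHS, §6.5], under three restrictions:

- the theory is single-sorted, finitary and equational;
- its models are h-sets;
- the generators and relations of $A$ are indexed by projective h-sets.

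They also conjecture that, when $\mathbf B$ presents spaces, their models present higher presheaves and sheaves.

### New results

A *higher limit theory* consists of dependent sorts, on possibly infinitely many levels, and unique-extension axioms. A *cell* is a specified morphism of structures, and a *cell complex* is obtained by finitely many pushouts of cells. One cell may carry infinitely many generators or relations. Precise definitions are in §3 and §5.

**Theorem A** (constructive and predicative). *Fix a higher limit theory, a family of cells, and a site $\mathcal A$ of models closed under attaching these cells. Let $G$ be the generic model in $\mathbf B^{\mathcal A}$. The following hold in $\mathbf B^{\mathcal A}$ for every cell complex $G\to A$.*

1. *The pushout of any cell along any morphism into $A$ exists.*
2. *Evaluation $A\to G^{\operatorname{Spec}A}$ is an equivalence.*
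3. *Dependent product over $\operatorname{Spec}A$ preserves universal cocones on diagrams of modal structures, for every higher limit theory of the base and every constant indexing graph. In particular, it commutes with pushouts, sequential colimits and all $n$-truncations. Moreover, $K\to K^{\operatorname{Spec}A}$ is an equivalence whenever $K$ is the modal reflection of a constant type.*

*If the theory is small and finitary, a closed site exists for every small family of cells.*

The three axioms of [CHS] are a special case (§6.1). New cases include all finitary essentially algebraic theories, the theory of an arbitrary type, and animated commutative rings. For infinitary theories, the existence of a closed site remains a hypothesis.

For the second result, fix a universe. Write $\langle\mathbf M\rangle$ for the ∞-category obtained from the closed types of a model $\mathbf M$ in that universe by inverting equivalences. Write $\mathcal S$ for the ∞-category of spaces of the same size.

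**Theorem B** (in ZFC with universes). *Suppose $\langle\mathbf B\rangle\simeq\mathcal S$. Let $\mathcal A$ be a small strict category whose objects and morphisms are types of $\mathbf B$. Its nerve is a Segal space, presenting an ∞-category $\mathcal A_\infty$, and*
$$\langle\mathbf B^{\mathcal A}\rangle\simeq\operatorname{Fun}(\mathcal A_\infty,\mathcal S).$$
*The nullification of $\mathbf B^{\mathcal A}$ at a small family of propositions presents the ∞-category of sheaves for the topology on $\mathcal A_\infty^{\mathrm{op}}$ generated by that family.*

This proves the conjecture for a class of sites that includes all those used in [CHS, §6] and in Theorem A. I do not treat more general cubical categories. As in [CHS], it is a hypothesis that $\mathbf B$ presents spaces.

The main idea for Theorem A is to reverse the usual argument. We show directly that an algebra of functions $G^S$ has the universal property of the presented algebra. The cobar construction supplies the coherences (Proposition 4).

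## 2. The presheaf models

Statement numbers in [CHS] refer to its extended version. Fix a cubical model $\mathbf H$ and a descent data operation $T$ as in Assumptions 1, 3 and 5 there. The identity is an allowed choice of $T$. Let $\mathbf B$ be the inner model of $T$-modal types.

Let $\mathcal A$ be a small strict category whose objects and morphisms are types of $\mathbf B$. We use covariant functors, so the base category of [CHS] is $\mathcal A^{\mathrm{op}}$. These functors carry a cubical model $\mathbf H^{\mathcal A}$ with a descent data operation $DT$. Its inner model is $\mathbf B^{\mathcal A}$.

Both $\mathbf H$ and $\mathbf H^{\mathcal A}$ have univalent universes and pushouts. Write $\bigcirc$ for the lex modality $T$ or $DT$. Universes of modal types are modal. "Type" means fibrant type, "small" means in the first universe, and "merely" refers to truncation in the inner model.

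We write $\equiv$ for strict equality, $\cong$ for strict isomorphism and $=$ for paths. A family is *trivially fibrant* if partial elements defined on cofibrations extend to total ones. For fibrant families this is equivalent to contractibility.

For a context $\Gamma$ of $\mathbf H^{\mathcal A}$, put $|\Gamma|=\sum_x\Gamma(x)$. A family $Y$ over $\Gamma$ has an underlying family $UY$ over $|\Gamma|$. A property holds *levelwise* if it holds after applying $U$. The right adjoint of $U$ is
$$(RY)(x,\gamma)=\prod_{y}\prod_{f:x\to y}Y(y,f_*\gamma).$$
Put $E=RU$, with unit $\eta$.

Let $J_n=\{i\in\mathbb I^{n+1}\mid\bigvee_k i_k\equiv1\}$, with cofaces $d^k$ inserting a $0$. For a semicosimplicial object $Z$, put
$$\operatorname{Tot}Z=\{(z_n:J_n\to Z^n)_n\mid z_{n+1}d^k\equiv d^kz_n\}.$$
The cobar operation is $DY=\operatorname{Tot}E^{\bullet+1}Y$, with cofaces $E^k\eta$. Its unit is $(\tau a)_n(i)=\eta^{n+1}a$.

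We use the following results of [CHS].

**(F1)** If $Y$ is fibrant, then $UY$ is fibrant over $|\Gamma|$. Sums, paths, and products indexed by constant families are computed levelwise. (Lemma 5, Theorem 21.)

**(F2)** A type $Y$ is modal iff it is $D$-modal and $UY$ is modal. A map between modal types is an equivalence iff it is one levelwise. (Theorem 29, Proposition 17.)

**(F3)** Both $R$ and $D$ act on families and preserve sums, paths and constant-indexed products up to strict isomorphism. The operation $R$ preserves fibrant families, trivially fibrant families and modal types. (Lemmas 8, 9 and 11, Proposition 33.)

**(F4)** The operation $D$ sends levelwise fibrant families to fibrant families. If $Y$ is levelwise fibrant, then $DY$ is $D$-modal and $\tau$ is a levelwise equivalence. (Lemmas 12, 14 and 16.)

A *representation* of a type $S$ at $(x,\gamma)$ consists of $g:x\to z$ and $\sigma:S(z,g_*\gamma)$ such that, for every $y$, the following map is an equivalence:
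$$\mathcal A(z,y)\to\sum_{f:x\to y}S(y,f_*\gamma),\qquad h\mapsto(hg,h_*\sigma).$$

**(F5)** Given a representation and a modal family $Y$ over $S$, the map
$$\varepsilon:\Big(\prod_SY\Big)(x,\gamma)\to Y(z,g_*\gamma,\sigma),\qquad u\mapsto(g_*u)(\sigma)$$
is an equivalence. (Proposition 69 and the proof of Lemma 72.)

## 3. Higher limit theories

This section takes place in either $\mathbf H$ or $\mathbf H^{\mathcal A}$. As in two-level type theory [ACKS], we use strict limits of towers.

**Lemma 1.** *Let $Y$ be the strict limit of a tower of types $\cdots\to Y_1\to Y_0$ whose maps are projections of fibrant families.*

1. *$Y$ is fibrant.*
2. *A strict map of such towers that is an equivalence at each stage induces an equivalence of limits.*
3. *If every $Y_\ell$ is modal, so is $Y$.*

*Proof.* For (1), solve a filling problem one coordinate at a time.

For (2), a homotopy fibre of the limit map is the strict limit of the homotopy fibres at the finite stages. These form a tower of the same kind with contractible stages. Each step is therefore trivially fibrant, and partial elements of the limit extend one coordinate at a time.

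For (3), part (2) shows that restriction $(\bigcirc Y\to Y)\to(Y\to Y)$ is an equivalence. So the unit of $Y$ has a retraction, which makes $Y$ modal. ∎

### Signatures and structures

The following is a version of Makkai's signatures with dependent sorts; compare [ANST]. We define signatures, structures and morphisms of height $\ell$ by recursion on the strict natural number $\ell$. In height $0$ there is one of each.

A signature of height $\ell+1$ consists of a signature of height $\ell$, a type of *sorts of level $\ell$*, and a structure $\partial s$ of height $\ell$ for each such sort $s$. A structure $M$ consists of a structure $M'$ of height $\ell$ and types $M_s(b)$ for $b:\operatorname{Hom}(\partial s,M')$. Morphisms are given by
$$\operatorname{Hom}(M,N)=\sum_{f':\operatorname{Hom}(M',N')}\ \prod_{s,b}\big(M_s(b)\to N_s(f'b)\big).$$
Morphisms compose componentwise. By induction, composition is strictly associative and unital.

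A *signature* is a sequence of signatures of all finite heights, each extending the previous one. Its structures and morphisms are compatible sequences, each structure lying in a single universe. By Lemma 1, morphisms form a type, and so do the structures in a given universe.

If only finitely many levels have sorts, these definitions are expressible in ordinary HoTT. Otherwise they use the towers of Lemma 1, which exist in our models but are not known to be definable in ordinary HoTT.

Put $M[s]=\sum_bM_s(b)$. The following facts hold by induction on height and Lemma 1.

- Call $M$ *modal* if every $M[s]$ is modal, or equivalently if every $M_s(b)$ is. Then every $\operatorname{Hom}(X,M)$ is modal.
- Call $f:M\to N$ an *equivalence* if every $M[s]\to N[s]$ is one, or equivalently if every component is. Then every $\operatorname{Hom}(X,M)\to\operatorname{Hom}(X,N)$ is an equivalence, so $f$ has a homotopy inverse.
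- Structures have products, given by $(\prod_kM_k)_s(b)=\prod_k(M_k)_s(\pi_kb)$. Both $\operatorname{Hom}(X,-)$ and $(-)[s]$ preserve products up to strict isomorphism.

### Theories and universal cocones

A *higher limit theory* is a signature with a family of morphisms $e_j:K_j\to L_j$. A *model* is a modal structure $M$ such that every restriction map
$$\operatorname{Hom}(L_j,M)\to\operatorname{Hom}(K_j,M)$$
is an equivalence. Products of models are models.

The data of the theory occur only as indices of products. Hence models in a given universe, and morphisms between models, form types of the inner model, even when these data are not modal.

Let $X$ be a diagram of structures over a graph. Put
$$\operatorname{Cocone}(X,M)=\sum_{c:\prod_v\operatorname{Hom}(X_v,M)}\ \prod_{a:v\to v'}(c_{v'}X_a=c_v).$$
For a cocone $c$ with vertex $A$ and a cocone $w$ with vertex $M$, put
$$\operatorname{Fill}_c(w)=\sum_{h:\operatorname{Hom}(A,M)}(hc=w).$$
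We call $c$ *universal* if $A$ is a model and $\operatorname{Fill}_c(w)$ is contractible whenever $M$ is a model. This is required after every substitution and in every universe. The $X_v$ need not be models.

**Lemma 2.** *For a theory without axioms, every diagram has a universal cocone. Its vertex $A$ satisfies $A[s]\simeq\bigcirc\operatorname{colim}_vX_v[s]$ via the canonical map.*

*Proof.* Suppose a universal cocone $c'$ with vertex $A'$ has been built in height $\ell$. For a sort $s$ of level $\ell$, put $C_s=\operatorname{colim}_vX_v[s]$. The maps $(b,a)\mapsto c'_vb$ and the paths of $c'$ define $u_s:C_s\to\operatorname{Hom}(\partial s,A')$. Set
$$A_s(b)=\bigcirc\operatorname{fib}_{u_s}(b).$$

Let $M$ be modal and let $h':A'\to M'$. The extensions of $h'$ to level $\ell$ form the type
$$\prod_{s,b}\big(A_s(b)\to M_s(h'b)\big)\ \simeq\ \prod_s\prod_{t:C_s}M_s(h'u_s(t)).$$
By the dependent universal property of $C_s$, the right side is equivalent to the type of extensions of the cocone $h'c'$ to level $\ell$. Let $c$ be the extension of $c'$ corresponding to the identity of $A$. The equivalence just described is composition with $c$, so $c$ is universal in height $\ell+1$. Lemma 1(2) gives universality in the limit.

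Finally, $C_s\simeq\sum_b\operatorname{fib}_{u_s}(b)$, and $b$ ranges over a modal type. So $C_s\to A[s]$ is a modal reflection. ∎

The same proof with the identity modality gives *plain* colimits of structures.

Each sort $s$ has a representing structure $\hat s$, with $\operatorname{Hom}(\hat s,M)\simeq M[s]$. It agrees with $\partial s$ below the level of $s$, has $\hat s_t(b)=((s,\mathrm{id})=(t,b))$ on that level, and is empty above it.

A structure is *finite* if, up to equivalence, it is built from the empty structure and the $\hat s$ by finitely many plain pushouts. A theory is *finitary* if every $K_j$ and $L_j$ is merely finite. It may still have infinitely many sorts, levels and axioms.

**Proposition 3.** *For a finitary theory, every diagram has a universal cocone. Its vertex is small if the theory and the diagram are small.*

*Proof.* By Lemma 2, it suffices to reflect a modal structure $X_0$ into models. We use the small object argument with codiagonals.

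Let $\mathcal E$ consist of the $e_j$ and their codiagonals $L_j\sqcup_{K_j}L_j\to L_j$. Using Lemma 2, form $X_{n+1}$ by attaching every member of $\mathcal E$ along every morphism from its domain to $X_n$. Let $X_\infty$ be the modal colimit of this sequence. Every model $M$ has unique extensions along $\mathcal E$, so $\operatorname{Hom}(X_\infty,M)\simeq\operatorname{Hom}(X_0,M)$. It remains to show that $X_\infty$ is a model.

For finite $K$, the map
$$\operatorname{colim}_n\operatorname{Hom}(K,X_n)\to\operatorname{Hom}(K,X_\infty)$$
is a modal reflection. This holds for the empty structure, and for $\hat s$ by Lemma 2. It passes to pushouts because $\bigcirc$ preserves pullbacks, and because sequential colimits commute with sums and identity types [SDR], hence with pullbacks.

Fix an axiom $e:K\to L$, and let $r_n:\operatorname{Hom}(L,X_n)\to\operatorname{Hom}(K,X_n)$ be restriction. It now suffices to show that $\operatorname{colim}r_n$ is an equivalence. Its fibre over a point coming from $p:K\to X_n$ is the colimit of the fibres $F_m$ of $r_m$ over the images of $p$, for $m\ge n$. By construction, $F_{n+1}$ is inhabited.

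We claim that $F_m\to F_{m+1}$ identifies any two elements. By path induction, take them to be $(q_1,\alpha)$ and $(q_2,\mathrm{refl})$, where $\alpha:q_1e=q_2e$. The triple $(q_1,q_2,\alpha)$ defines a morphism $L\sqcup_KL\to X_m$. Its image in $X_{m+1}$ extends along the codiagonal, so it equals a triple $(q,q,\mathrm{refl})$. For such a triple the two fibre elements coincide, and transport proves the claim.

So from stage $n+1$ on, each transition map is homotopic to a constant map. The colimit of the $F_m$ is therefore contractible. ∎

## 4. Universal cocones are detected levelwise

Fix a theory in the empty context of $\mathbf H$. Taking constant functors gives a theory in $\mathbf H^{\mathcal A}$. Indeed, (F1) and induction on height give
$$\operatorname{Hom}(K,M)(x,\gamma)\cong\operatorname{Hom}(K,M(x,\gamma))\qquad\text{for constant }K.\tag{1}$$
Thus a structure $M$ over $\Gamma$ gives a strictly functorial family $UM$ of structures $M(x,\gamma)$. By (1) and (F2), a modal structure $M$ is a model iff $UM$ is.

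For arbitrary $X$, an element of $\operatorname{Hom}(X,M)(x,\gamma)$ is a strictly natural family of morphisms $X(y,f_*\gamma)\to M(y,f_*\gamma)$, indexed by $f:x\to y$.

Both operations $\Psi\in\{R,D\}$ extend to structures. Applying $\Psi$ to the family $M_s$ gives a family over
$$\Psi\operatorname{Hom}(\partial s,M')\cong\operatorname{Hom}(\partial s,\Psi M').$$
This isomorphism holds for all constant domains, naturally, by (F3) and induction on height. The resulting structure is fibrant by (F3) and (F4), and $(\Psi M)[s]\cong\Psi(M[s])$.

Explicitly, $(RN)(x,\gamma)$ is the product of the structures $N(y,f_*\gamma)$. The structure $DM$ consists of the compatible families in the product of the $E^{n+1}M$ over $n$ and $i:J_n$. Hence, strictly naturally in $X$,
$$\operatorname{Hom}(X,RN)\cong R\operatorname{Hom}(UX,N),\qquad\operatorname{Hom}(X,DM)\cong\operatorname{Tot}\operatorname{Hom}(X,E^{\bullet+1}M).\tag{2}$$

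If $N$ is a model, so is $RN$: it is modal by (F3), and levelwise it is a product of models. Consequently $E$ preserves models.

**Proposition 4.** *Let $X$ be a diagram of structures over $\Gamma$, indexed by a constant graph. Let $c$ be a cocone on $X$ whose vertex is a model. Then $c$ is universal iff $Uc$ is universal over $|\Gamma|$.*

*Proof.* A cocone $w$ from $UX$ to $N$ transposes to a cocone $w^\sharp$ from $X$ to $RN$. By (2) and (F3),
$$\operatorname{Fill}_c(w^\sharp)\cong R\operatorname{Fill}_{Uc}(w).\tag{3}$$

*Suppose $c$ is universal.* Let $\Theta$ be a type over $|\Gamma|$ that indexes models $N_\theta$ with cocones $w_\theta$. Apply (3) to $N=\prod_\theta N_\theta$. Since $RN$ is a model, $R\prod_\theta\operatorname{Fill}_{Uc}(w_\theta)$ is contractible. By adjunction, the family $\operatorname{Fill}_{Uc}(w_\theta)$ has a section over $|\Gamma|.\Theta$, and any two sections are homotopic.

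First let $\Theta$ be the type of all pairs $(N,w)$ in a given universe. This shows that every $\operatorname{Fill}_{Uc}(w)$ is inhabited. Then let $\Theta$ be the type of such pairs together with two elements of $\operatorname{Fill}_{Uc}(w)$. Comparing the two tautological sections shows that every $\operatorname{Fill}_{Uc}(w)$ is a proposition. So $Uc$ is universal.

*Suppose $Uc$ is universal.* This is stable under substitution, so it suffices to consider a model $M$ and a cocone $w$ over $\Gamma$ itself. Put
$$Z^n=\operatorname{Fill}_c(\eta^{n+1}w).$$
Every coface $E^k\eta$ sends $\eta^{n+1}w$ strictly to $\eta^{n+2}w$, so $Z$ is semicosimplicial. The cocone $\eta^{n+1}w$ is the transpose of $U(\eta^nw)$, whose vertex $UE^nM$ is a model. By (3) and (F3), every $Z^n$ is trivially fibrant.

We claim that $\operatorname{Tot}Z$ is trivially fibrant. The argument follows the filling argument for the cobar operation in [CRS]. Let $u$ be a partial element defined on a cofibration $\varphi$. We construct $z_n:J_n\to Z^n$ recursively. For $i:J_n$, prescribe

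- the value $u_n(i)$ on $\varphi$;
- the value $d^kz_{n-1}(i')$ on $i_k\equiv0$, where $i\equiv d^ki'$.

The second clause is vacuous for $n=0$. Two instances of it agree on their overlap by the cosimplicial identities and the compatibility of the earlier $z_m$. They agree with the first clause because $u$ is compatible and $z_{n-1}$ extends $u_{n-1}$. Trivial fibrancy of $Z^n$ extends this partial element to $z_n(i)$, which proves the claim.

By (2), $\operatorname{Fill}_c(\tau w)\cong\operatorname{Tot}Z$, so this type is contractible. Every $M[s]$ is $D$-modal, so $\tau:M\to DM$ is an equivalence. Hence $\operatorname{Fill}_c(w)\simeq\operatorname{Fill}_c(\tau w)$ is contractible. ∎

## 5. Proof of Theorem A

### Cells and sites

Fix a theory in $\mathbf H$ with small signature. Fix also a family of morphisms of structures $\iota:P\to Q$ in $\mathbf H$, called *cells*. For a morphism $p:P\to M$, put
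$$\operatorname{Ext}_M(p)=\sum_{q:\operatorname{Hom}(Q,M)}(q\iota=p).$$

An *attachment* of $\iota$ to a model $A$ along $p:P\to A$ is a universal cocone on $A\leftarrow P\to Q$. After contracting a singleton, such a cocone consists of $k:A\to A^+$ and $(q,\alpha):\operatorname{Ext}_{A^+}(kp)$. A *cell complex* is a finite composite of attachments.

A *site* is a small type $\mathcal A_0$ of $\mathbf B$ with a family of small models $|x|$. Setting $\mathcal A(x,y)=\operatorname{Hom}(|x|,|y|)$ gives a strict category as in §2. The site is *closed* if all attachments of cells to the $|x|$ exist and each vertex is merely equivalent to some $|y|$.

**Closed sites exist for small finitary theories and small families of cells.** Start with one code, denoting the initial model. A code of length $n+1$ consists of a code $x$ of length $n$, a cell, and a morphism $P\to|x|$. It denotes the attachment given by Proposition 3.

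Let $\mathcal A_0$ be the modal reflection of the type of all codes. The family of models extends to $\mathcal A_0$ because the type of small models is modal. The condition on vertices is a modal proposition that holds on codes, so it holds on $\mathcal A_0$. This proves the last assertion of Theorem A.

### The generic model

Fix a closed site. The assignment $x\mapsto|x|$ is a strict functor $G^0$ and is levelwise fibrant. Define the *generic model* by
$$G=DG^0.$$
By (F4), each $\tau_x:|x|\to G(x)$ is an equivalence. By (F2), $G$ is modal, and it is a model because it is one levelwise. The equation $f_*\tau_x\equiv\tau_yf$ gives the first of the following facts. The second then follows from closedness.

**(G1)** The map $f\mapsto f_*$ is an equivalence $\mathcal A(x,y)\simeq\operatorname{Hom}(G(x),G(y))$.

**(G2)** For every cell and every $p:P\to G(z)$, the attachment merely has the form $(k_*,q,\alpha)$ for some $k:z\to z'$ in $\mathcal A$.

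Call a modal type $S$ over $\Gamma$ *affine* if it merely has a representation at each $(x,\gamma)$. The unit type is affine.

Given a representation and a family $M$ of modal structures over $S$, apply (F5) to each $M[s]$. This shows that
$$\varepsilon:\Big(\prod_SM\Big)(x,\gamma)\to M(z,g_*\gamma,\sigma)\tag{4}$$
is an equivalence of structures. It is strictly natural in $M$.

**Proposition 5.** *Let $S$ be affine, let $\iota:P\to Q$ be a cell, and let $p:P\to G^S$ have components $p_\rho:P\to G$ for $\rho:S$. Put*
$$S'=\sum_{\rho:S}\operatorname{Ext}_G(p_\rho).$$
*Then $S'$ is affine, and $G^{S'}$ is the attachment of $\iota$ along $p$. The cocone consists of restriction $G^S\to G^{S'}$ and the extension whose component at $(\rho,q,\alpha)$ is $(q,\alpha)$.*

*Proof.* By Proposition 4, we may check universality levelwise. So work in $\mathbf H$ at $(x,\gamma):|\Gamma|$. Mere representability is a modal proposition, and so is universality against a given model. We may therefore use data that merely exist.

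Take a representation $(g:x\to z,\sigma)$ of $S$. Let $\varepsilon:G^S(x,\gamma)\to G(z)$ be the equivalence (4), and put $\bar p=\varepsilon p:P\to G(z)$. Naturality gives $p_{h_*\sigma}\equiv h_*\bar p$ for $h:z\to y$. By (G2), take an attachment $(k_*,q,\alpha)$ along $\bar p$, with $k:z\to z'$. Put
$$\sigma'=(k_*\sigma,q,\alpha):S'(z',(kg)_*\gamma).$$

For every $y$ we have
$$\begin{aligned}
\mathcal A(z',y)&\simeq\operatorname{Hom}(G(z'),G(y))\\
&\simeq\sum_{m:\operatorname{Hom}(G(z),G(y))}\operatorname{Ext}_{G(y)}(m\bar p)\\
&\simeq\sum_{h:z\to y}\operatorname{Ext}_{G(y)}(h_*\bar p)\\
&\simeq\sum_{f:x\to y}S'(y,f_*\gamma).
\end{aligned}$$
The first and third steps use (G1). The second uses the attachment. The fourth uses the representation of $S$ and (1). The composite sends $t$ to
$$(tkg,\ t_*k_*\sigma,\ t_*q,\ t_*\alpha)\equiv(tkg,\ t_*\sigma').$$
Hence $(kg,\sigma')$ represents $S'$.

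Let $\varepsilon':G^{S'}(x,\gamma)\to G(z')$ be the corresponding equivalence (4). It sends the restriction of an element $u$ of $G^S(x,\gamma)$ to
$$((kg)_*u)(k_*\sigma)\equiv k_*\varepsilon(u).$$
It sends the other two components of the cocone strictly to $q$ and $\alpha$. Thus the equivalences $\varepsilon$ and $\varepsilon'$ identify our cocone at $(x,\gamma)$ with the universal cocone $(k_*,q,\alpha)$. ∎

### Existence and duality

For $a:G\to A$, put $\operatorname{Spec}A=\sum_{r:\operatorname{Hom}(A,G)}(ra=\mathrm{id})$. We prove the following claim by induction on the length of a cell complex.

> The complex is equivalent under $G$ to the diagonal $G\to G^S$, where $S$ is affine and the map $S\to\operatorname{Spec}(G^S)$, $\rho\mapsto(\pi_\rho,\mathrm{refl})$, is an equivalence.

For length zero take $S=1$. In the inductive step, Proposition 5 identifies the next attachment with $G^{S'}$, where $S'$ is affine. Its universal property gives
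$$\operatorname{Spec}(G^{S'})\simeq\sum_{(r,\beta):\operatorname{Spec}(G^S)}\operatorname{Ext}_G(rp).$$
The composite from $S'$ sends $(\rho,q,\alpha)$ to $((\pi_\rho,\mathrm{refl}),q,\alpha)$. It is an equivalence by the induction hypothesis, which proves the claim.

Part (1) now follows from Proposition 5. For part (2), the composite
$$G^S\xrightarrow{\ \mathrm{ev}\ }G^{\operatorname{Spec}(G^S)}\longrightarrow G^S$$
is the identity, and its second map is an equivalence. So evaluation is an equivalence.

### Preservation of colimits

By the claim, it suffices to prove part (3) for an affine type $S$. Consider any theory of $\mathbf H$, and a universal cocone $c$ over $\Gamma.S$ on a diagram of modal structures indexed by a constant graph.

The vertex of $\prod_Sc$ is a model. At $(x,\gamma)$, take a representation of $S$. The strictly natural equivalences (4) identify $(\prod_Sc)(x,\gamma)$ with $c(z,g_*\gamma,\sigma)$, which is universal by Proposition 4. The converse direction of Proposition 4 shows that $\prod_Sc$ is universal.

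The stated special cases use theories with a single sort.

- With no axioms, we obtain preservation of pushouts and sequential colimits.
- With no axioms, take the diagram with value $1$ on the graph with vertex type $V$ and no edges. This gives $\bigcirc V\simeq(\bigcirc V)^S$.
- With the axiom $\mathbb S^{n+1}\to1$, the models are the modal $n$-types, since both conditions are levelwise. This gives $\|\prod_SY\|_n\simeq\prod_S\|Y\|_n$.

In each universe, conclusions (2) and (3) are modal propositions. They therefore also hold for algebras that are merely cell complexes. For the same reason, lengths and cell indices may range over the modal reflections of their constant types. This completes the proof of Theorem A. ∎

As in [Ble], duality descends to subcanonical sheaves.

**Corollary 6.** *Parts (1) and (2) hold in every nullification of $\mathbf B^{\mathcal A}$ at a family of propositions for which all $G[s]$ are null.*

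*Proof.* Every $G^S$ is null. So the attachments of Proposition 5 are also attachments among null models, with the same spectra and evaluation maps. ∎

## 6. Instances

### 6.1 Essentially algebraic theories and the theorem of [CHS]

A finitary essentially algebraic theory can be written using sorts, relation symbols, and axioms
$$\forall\vec x\,\big(\varphi(\vec x)\to\exists!\vec y\ \psi(\vec x,\vec y)\big),$$
where $\varphi$ and $\psi$ are finite conjunctions of atoms. Operations are replaced by their graphs.

Put the sorts on level $0$ and the relation symbols on level $1$, with their arities as boundaries. Iterated codiagonals of $\partial s\to\hat s$ express that sorts are sets and relations are propositions. The displayed axiom is unique extension along a morphism $K\to L$ with
$$\operatorname{Hom}(K,M)\simeq\sum_{\vec x}\varphi,\qquad\operatorname{Hom}(L,M)\simeq\sum_{\vec x}\Big(\varphi\times\sum_{\vec y}\psi\Big).$$
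These structures are finite. Each variable or relational atom attaches some $\hat s$, and each equation attaches $\hat s+\hat s\to\hat s$. By (1) and (F2), the same descriptions hold for modal $M$ in $\mathbf H^{\mathcal A}$. So Theorem A applies to every such theory.

Now take an algebraic theory and a universe $\kappa$ of projective h-sets as in [CHS, §6.1]. For a $\kappa$-presentable algebra $x$, let $|x|$ have carrier $x$ and graph types $o(\vec u)=v$. The resulting category is strictly isomorphic to that of [CHS, Construction 39].

Take as cells the maps $\varnothing\to X$ and $X+X\to X$ for $X:\kappa$, with empty relations. The site is closed by [CHS, Lemma 42].

The generic algebra of [CHS] is $D$ applied to $\mathcal A(F1,-)$, where $F1$ is free on one generator. Evaluation at the generator is strictly natural and is a levelwise equivalence, so it identifies their carrier with ours. It respects operations levelwise [CHS, Remark 46], hence internally by (F2).

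Their presentations are indexed by $D\kappa$. Their axioms are modal propositions, so it suffices to consider indices coming from $\kappa$. The presented algebra is then a cell complex of length two: first attach the generators, then the relations. Their Axiom 2 is part (2) of Theorem A. Their Axioms 1 and 3 are the cases $n=-1$ and $V=\mathbb N$ of part (3).

With the site of codes from §5, the same conclusions hold for *any* small family $\kappa$. For example, duality for countably presented algebras no longer requires countable choice in the base.

### 6.2 The generic type

Take one sort, no axioms, and the cells $\mathbb S^{n-1}\to1$ for $n\ge0$, where $\mathbb S^{-1}=\varnothing$. Theorem A gives a constructive model of HoTT with a type $G$ such that
$$G+1\simeq(G\to G),\qquad G+\mathbb S^n\simeq\big((\mathbb S^n\to G)\to G\big).$$
Internally, $G$ is not a $k$-type for any $k\ge 0$, since otherwise the second equivalence would make $\mathbb S^{k+1}$ a $k$-type.

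### 6.3 Animated rings

Let $\mathbb L$ be a Lawvere theory in the metatheory. As sorts of level $\ell$, take the $\ell$-simplices of its nerve. The boundary of a sort is the correspondingly labelled boundary of the semisimplicial $\ell$-simplex. Structures are then semisimplicial types over the nerve of $\mathbb L$. Require the following maps to be equivalences:

- the first-vertex map out of $M[\theta]$, for every simplex $\theta$;
- the last-vertex map out of $M[\theta]$, for every identity edge $\theta$;
- the map $M[n]\to M[1]^n$ induced by the projections, for every object $n$ of $\mathbb L$.

Given the first condition, the third is unique extension along the inclusion of the $n$ leaves into the graph formed by the projections $n\to1$. All three conditions thus involve only finite semisimplicial sets, so the theory is finitary.

This is the semisimplicial description of homotopy-coherent product-preserving functors on $\mathbb L$; compare [KS]. We take it as the definition of an *animated $\mathbb L$-algebra*. As cells, take $\varnothing\to\hat1$ and its iterated codiagonals.

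For commutative rings, write $\mathbb A=G[1]$. Theorem A gives duality for every finite cell algebra over the generic animated ring. In particular, for $a:\mathbb A$, the underlying types of the free algebra and of the derived quotient satisfy
$$\mathbb A[X]\simeq(\mathbb A\to\mathbb A),\qquad\mathbb A/\!/a\simeq\big((a=0)\to\mathbb A\big).$$
This is a constructive model of the derived form of the duality axiom of synthetic algebraic geometry.

## 7. Proof of Theorem B

This section is classical and is independent of §§3–6. We use four standard results.

**(C1)** Closed types form a category of fibrant objects, whose fibrations are the dependent projections up to isomorphism [AKL].

**(C2)** The ∞-localisation of a category of fibrant objects has finite limits, and pullbacks along fibrations remain pullbacks. Fibrations over an object localise to the slice over it. If countable products exist and preserve fibrations and trivial fibrations, the localisation has countable products, hence totalisations [Cis, §§7.5–7.7]. Mapping spaces are nerves of categories of spans $X\xleftarrow{\sim}X'\to Y$ [NSS, §3.6].

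**(C3)** Let $N$ be a Segal space presenting $\mathcal A_\infty$. Let $\operatorname{LFib}(N)$ consist of the simplicial spaces $Y\to N$ with $Y_k\simeq Y_0\times_{N_0}N_k$ via the first vertex. Then $\operatorname{LFib}(N)\simeq\operatorname{Fun}(\mathcal A_\infty,\mathcal S)$. The free such object on $V\to N_0$ is $k\mapsto V\times_{N_0}N_{k+1}$. These are the comparison theorem and generalised Yoneda lemma of [BdB], combined with straightening [HTT].

**(C4)** Suppose $U'\Phi\simeq U$, where $U$ and $U'$ are conservative and have right adjoints $R$ and $R'$. Suppose their domains have totalisations, which $U$ and $U'$ preserve. If the mate $\Phi R\to R'$ is an equivalence, then so is $\Phi$. This is the dual of [HA, Corollary 4.7.3.16].

**Step 1: reduction to strict functors.** Let $\mathcal F$ be the category of types of $\mathbf B$ over $\mathcal A_0$. Let $\mathcal L$ be the category of strict functors $X$ on $\mathcal A$ with $UX\in\mathcal F$, with levelwise equivalences as weak equivalences. Angle brackets again denote localisation.

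By (F2) and (F4), $D$ maps $\mathcal L$ to the closed types of $\mathbf B^{\mathcal A}$. The natural weak equivalence $\tau$ shows that $D$ and the inclusion become inverse after localisation. Thus $\langle\mathbf B^{\mathcal A}\rangle\simeq\langle\mathcal L\rangle$.

Pullbacks, products and path objects in $\mathcal L$ are levelwise, so levelwise fibrations make it a category of fibrant objects. Countable products are dependent products over the discrete natural numbers, and these preserve fibrant, modal and contractible families. By (C2), $\langle\mathcal L\rangle$ has totalisations, and $\langle\mathcal F\rangle\simeq\mathcal S_{/\mathcal A_0}$.

**Step 2: the forgetful functor.** The functor $U:\mathcal L\to\mathcal F$ has right adjoint $R$ and left adjoint
$$(\Lambda V)(y)=\sum_xV(x)\times\mathcal A(x,y).$$
Both land in $\mathcal L$ because the objects and morphisms of $\mathcal A$ are types of $\mathbf B$. All three functors preserve weak equivalences, so both adjunctions descend to the localisations. In particular, the localised $U$ preserves limits.

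It is also conservative. By (C2), every morphism of $\langle\mathcal L\rangle$ is a strict map composed with the inverse of a weak equivalence. Moreover, a map of $\mathcal F$ that is invertible in $\langle\mathcal F\rangle$ is already an equivalence, because passing to homotopy classes of maps inverts all equivalences.

**Step 3: the comparison functor.** The nerve of $\mathcal A$ is built from pullbacks along fibrations, so its image $N$ in $\mathcal S$ is a Segal space. For $X\in\mathcal L$, take the nerve of its category of elements:
$$(\Phi X)_k=\sum_{x_0\to\cdots\to x_k}X(x_0).$$
By (C2), this lies in $\operatorname{LFib}(N)$. The construction preserves weak equivalences, so it defines $\Phi:\langle\mathcal L\rangle\to\operatorname{LFib}(N)$.

Let $U'Y$ be $Y_0\to N_0$. Then $U'\Phi\simeq U$, and $U'$ is conservative. The condition defining $\operatorname{LFib}(N)$ is closed under limits and colimits over $N$, since pullback in $\mathcal S$ preserves both. So $U'$ preserves limits and colimits. By presentability, it has a right adjoint $R'$.

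**Step 4: the mate.** We have $(\Phi\Lambda V)_k=V\times_{N_0}N_{k+1}$, which is free on $V$ by (C3). Hence, for every $X$, the map
$$\operatorname{Map}(\Lambda V,X)\to\operatorname{Map}(\Phi\Lambda V,\Phi X)$$
is an equivalence: restriction along the unit identifies both sides with $\operatorname{Map}(V,UX)$.

For $W\in\langle\mathcal F\rangle$, consider the composite
$$\operatorname{Map}(\Lambda V,RW)\xrightarrow{\ \simeq\ }\operatorname{Map}(\Phi\Lambda V,\Phi RW)\to\operatorname{Map}(\Phi\Lambda V,R'W)\simeq\operatorname{Map}(U\Lambda V,W),$$
whose middle map is induced by the mate. By the definition of the mate, this composite is the adjunction equivalence for $U\dashv R$. So the middle map is an equivalence for every $V$.

It follows that $U'$ inverts the mate, and hence the mate is an equivalence. By (C4), $\Phi$ is an equivalence. With Step 1 and (C3), this gives
$$\langle\mathbf B^{\mathcal A}\rangle\simeq\operatorname{Fun}(\mathcal A_\infty,\mathcal S).$$

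**Step 5: sheaves.** Let $\varphi$ be a family of propositions over a closed type $I$. Its projection $m:\sum_I\varphi\to I$ becomes a monomorphism after localisation. A closed type $X$ is $\varphi$-null iff
$$X\times I\to\Pi_m\,m^*(X\times I)$$
is an equivalence over $I$. Both $m^*$ and $\Pi_m$ preserve equivalences, so their adjunction descends to the localised slices. Mapping into the displayed morphism shows that $X$ is null iff it is local for every pullback of $m$.

Colimits are universal, so it suffices to use pullbacks to representables. These form a pullback-stable family of sieves on $\mathcal A_\infty^{\mathrm{op}}$. The local objects for such a family are exactly the sheaves for the topology it generates [Hoy, Appendix C].

Finally, null types form a category of fibrant objects that is full and closed under equivalences among all closed types. By the span description in (C2), its localisation embeds fully faithfully in $\langle\mathbf B^{\mathcal A}\rangle$. Its essential image is the ∞-category of sheaves just described. ∎
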